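\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\renewcommand{\sl}{\mathrm{sl}}
\newcommand{\msl}{\overline{\mathrm{sl}}}
\newcommand{\tb}{\mathrm{tb}}
\newcommand{\rot}{\mathrm{rot}}
\newcommand{\crs}{\mathrm{cr}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Braid indices of knots in a twist family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_n$ be obtained from a knot $K$ by $n$ full twists along an unknotted circle, about which $K$ has wrapping number $\eta$ and winding number $\omega$. We show that the braid index of $K_n$ differs from $\frac12(\eta-\omega)|n|$ by a bounded amount, proving the Stable Braid Index Conjecture of Baker and Motegi. The proof determines the maximal self-linking numbers of $K_n$ and its mirror up to bounded error. It follows that the crossing number grows linearly in every twist family with $\eta\geq 2$, and at the conjectured rate when $\eta=2$.
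\end{abstract}

\maketitle

\section{Introduction}

Twisting a knot repeatedly along an unknotted circle is one of the basic ways to produce an infinite family of knots. Torus knots, twist knots and twisted torus knots all arise in this way. Some invariants, such as the bridge number, stay bounded in every such family. Others, such as the four-ball genus, grow at a rate fixed by the algebraic number of strands being twisted \cite{bm:genera}. The braid index and the crossing number are expected to detect the \emph{geometric} number of strands as well.

The setting is as follows. Let $K\subset S^3$ be an oriented knot and let $c$ be an unknot disjoint from it. The \emph{twist family} $\{K_n\}_{n\in\zz}$ consists of the knots obtained from $K$ by $n$ right-handed full twists along a disk bounded by $c$. Its \emph{winding number} is $\omega=|\mathrm{lk}(K,c)|$, and its \emph{wrapping number} $\eta$ is the least number of points in which $K$ meets such a disk transversely. Thus $\eta-\omega$ is even and nonnegative. The family is \emph{coherent} if $\eta=\omega$. Writing $b$ for the braid index, Baker and Motegi \cite{bm:stable} proposed the following.

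\begin{conjecture}[Stable Braid Index Conjecture]\label{conj:braid}
For every twist family,
$$\lim_{n\to\infty}\frac{b(K_n)}{n}=\frac{\eta-\omega}{2}.$$
\end{conjecture}

They proved that the upper limit is at most $(\eta-\omega)/2$, which settles the coherent case \cite[Theorem~4.1]{bm:stable}. The difficulty lies in the lower bound. For a particular family it can often be read off from the HOMFLY polynomial, but only if the relevant terms of that polynomial do not vanish. Lower bounds involving the wrapping number are known for satellite knots, from Schubert's theorem on bridge number \cite{schubert} to Ketchell's recent work on arc index and crossing number \cite{ketchell}. These require a knotted solid torus, whereas the exterior of $c$ is unknotted. Our main result proves the conjecture with a bounded error term.

\begin{theorem}\label{thm:main}
For every twist family,
$$b(K_n)=\frac{\eta-\omega}{2}\,|n|+O(1).$$
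In particular, the braid indices in a twist family are bounded if and only if the family is coherent.
\end{theorem}

Here and below, $O(1)$ denotes a quantity bounded independently of $n$.

We follow the scheme of Hayden's work on quasipositive links \cite{hayden}. He uses the Generalized Jones Conjecture to pass between minimal braids and the maximal self-linking number $\msl$, evaluates $\msl$ by a slice-Bennequin inequality, and applies the result to a link and its mirror together. In a twist family, a slice-Bennequin inequality is sharp up to bounded error for one of the two mirror images. The wrapping number appears in the other one.

\begin{theorem}\label{thm:sl}
For $n\geq 0$,
$$\msl(K_n)=(\omega^2-\eta)\,n+O(1)\qquad\text{and}\qquad \msl(K_{-n})=-(\omega^2-\omega)\,n+O(1).$$
\end{theorem}

Most of the paper concerns the upper bound for $\msl(K_n)$. We adapt the method of Colin, Giroux and Honda \cite{cgh:coarse,cgh}, who normalize tight contact structures against a fixed triangulation. From a Legendrian representative of $K_n$ we extract about $2n$ disjoint meridian disks of the exterior of $c$. Each of their intersections with $K$ costs half a unit of Thurston--Bennequin number.

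Theorem~\ref{thm:main} also bears on the crossing number $\crs$. The Stable Crossing Number Conjecture of \cite{bm:stable} predicts that $\crs(K_n)/n$ tends to $\eta(\eta-1)$. It is proved there for coherent families, and for $\eta=2$ under an additional hypothesis. We remove that hypothesis and obtain linear growth in general. (If $\eta\leq1$, twisting does not change $K$.)

\begin{corollary}\label{cor:crossing}
If $\eta\geq2$, then
$$\crs(K_n)\geq\max\{\eta-\omega,\ \omega(\omega-1)\}\,|n|-O(1)\geq 2|n|-O(1).$$
If $\eta=2$, then $\crs(K_n)=2|n|+O(1)$.
\end{corollary}

Finally, Baker and Motegi \cite{bm:genera} showed that a twist family containing infinitely many tight fibered knots is coherent. For right-handed twisting, quasipositivity is enough.

\begin{corollary}\label{cor:qp}
If $K_n$ is quasipositive for infinitely many $n>0$, then the family is coherent.
\end{corollary}

Section~\ref{sec:background} collects the results we quote. Section~\ref{sec:normal} relates dividing sets to normal surfaces, and Section~\ref{sec:twist} proves the statements above.

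\section{Background}\label{sec:background}

We work in $S^3$ with its standard contact structure $\xi$. A closed braid with $k$ strands and writhe $w$ is a transverse link with self-linking number $w-k$, and every transverse link is transversely isotopic to a closed braid \cite{bennequin}. The Generalized Jones Conjecture, proved by Dynnikov--Prasolov and by LaFountain--Menasco, therefore has the following consequence.

\begin{theorem}[\cite{dp,lm}]
A closed braid representing $K$ with $b(K)$ strands has self-linking number $\msl(K)$.
\end{theorem}

As in \cite{hayden}, we apply this to a minimal braid and to its mirror image. The writhes cancel, leaving
\begin{equation}\label{eq:jones}
2\,b(K)=-\msl(K)-\msl(m(K)),
\end{equation}
where $m(K)$ is the mirror of $K$.

For an oriented Legendrian knot $\Lambda$, put $\sl(\Lambda)=\tb(\Lambda)-\rot(\Lambda)$. The maximum of this quantity over the Legendrian representatives of $K$ is $\msl(K)$. Negative stabilization preserves it and positive stabilization lowers it by two; see \cite{eh}. Legendrian unknots satisfy $\tb+|\rot|\leq-1$.

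The invariant $\tau$ of \cite{os} changes sign under mirroring, changes by at most $g$ across a cobordism of genus $g$, and equals $(p-1)(q-1)/2$ on the positive torus knot $T_{p,q}$. It gives the slice-Bennequin inequality that we need.

\begin{theorem}[\cite{plam}]\label{thm:tau}
Every knot satisfies $\msl(K)\leq2\tau(K)-1$. Equality holds if $K$ is quasipositive.
\end{theorem}

Our other tool is the theory of convex surfaces \cite{giroux,honda,kanda}. We write $\Gamma$ for the dividing set of a convex surface $S$ and $S_\pm$ for its positive and negative regions. The following facts are standard in $(S^3,\xi)$.

\begin{enumerate}
\item[(C1)] Disjoint closed curves on a convex surface, each crossing $\Gamma$, can be made Legendrian by an isotopy through convex surfaces. The twisting of $\xi$ along such a curve $C$, relative to the surface, is $-\frac12|C\cap\Gamma|$.
\item[(C2)] A compact surface $S$ whose boundary is Legendrian with negative twisting can be made convex relative to its boundary. For such a convex surface, $\rot(\partial S)=\chi(S_+)-\chi(S_-)$.
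\item[(C3)] The dividing set of a convex sphere is connected. No other convex surface has a contractible closed dividing curve.
\item[(C4)] The dividing curves on the convex boundary of an unknotted solid torus have finite negative slope. Here $p\lambda+q\mu$ has slope $q/p$, where $\lambda$ is the preferred longitude and $\mu$ is the meridian.
\item[(C5)] The corner between two convex surfaces with a common Legendrian boundary curve can be rounded to give a convex surface.
\end{enumerate}

We will use the local model behind (C5). Give $\mathbb{R}^3$ the contact structure
\begin{equation}\label{eq:model}
\ker(\cos z\,dx-\sin z\,dy).
\end{equation}
Vertical lines are Legendrian, and the contact planes make one left-handed turn along a vertical segment of length $2\pi$. Consider the vertical surface over a plane curve with arclength $s$ and tangent angle $\psi(s)$. The contact form restricts to $\cos(z+\psi)\,ds$, so this surface is divided by the curves
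\begin{equation}\label{eq:divide}
z+\psi\in\pi\zz.
\end{equation}
The model is invariant under $(x,y,z)\mapsto(x,-y,-z)$, so either vertical direction may be regarded as up.

An \emph{attaching arc} on a convex surface is a Legendrian arc $q_1q_2q_3$ that meets $\Gamma$ in its endpoints $q_1,q_3$ and in one interior point $q_2$. Call it a \emph{hook} if its first half $q_1q_2$, together with an arc of $\Gamma$ not containing $q_3$, bounds a disk whose interior misses $\Gamma$. There are two kinds of hook, according to whether this disk lies to the left or to the right of $q_1q_2$. From a given side of the surface, the bypass move along one kind is trivial. Honda's Right-to-Life principle says that trivial bypasses always exist.

\begin{theorem}[\cite{honda:gluing}]\label{thm:life}
Fix a side of a closed convex surface. For one of the two kinds of hook, every hook of that kind is the attaching arc of a bypass contained in a thin collar on that side.
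\end{theorem}

\section{Dividing sets and normal surfaces}\label{sec:normal}

Let $V$ be the exterior of $c$. This is an unknotted solid torus containing $K$. Denote its preferred longitude and its meridian by $\lambda$ and $\mu$, oriented so that $K$ is homologous to $\omega\lambda$ in $V$. Let $V^+$ be $V$ with an outer collar added. Let $\iota_n\colon V^+\to S^3$ be the embedding that performs $n$ right-handed twists, so that $\iota_n(K)=K_n$ and $\iota_n(\lambda)=\lambda+n\mu$.

Fix a triangulation of $V$, not necessarily simplicial, with these properties: $K$ is a cycle of interior edges; no two faces of one tetrahedron are glued together; and $\partial V$ has one vertex, three edges and two triangles, with $\lambda$ as an edge. To obtain one, start with any triangulation having $K$ in its $1$-skeleton. Change its boundary by Pachner moves, each of which amounts to attaching a tetrahedron, and then subdivide every tetrahedron into four.

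Let $N\subset V^+$ be a regular neighborhood of the $1$-skeleton, made of a ball for each vertex and a \emph{tube} for each edge. The part of a triangle outside $N$ is a \emph{hexagon}, with three \emph{long sides} on tubes and three \emph{short sides} on vertex balls. The part of a tetrahedron outside $N$ is a \emph{cell}. Its boundary consists of four hexagons, six \emph{strips} on tubes, and four disks on vertex balls. The torus $T=\partial(V\cup N)$ consists of two hexagons, three strips and one disk.

Choose, once and for all, a contact structure on $N$ that makes it a standard neighborhood of a Legendrian graph containing $K$ as a smooth Legendrian knot. We arrange that each tube is $D^2\times[-\pi,\pi]$ with the structure \eqref{eq:model} and that the long sides are vertical. On the tube of a boundary edge, we place the two long sides that lie in $T$ diametrically opposite each other. By (C1) we may assume that the boundaries of the hexagons are Legendrian. We also fix a Legendrian curve $\lambda_0\subset T\cap\partial N$ that runs vertically along the strip of $\lambda$ and closes up on the vertex ball.

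A \emph{weight} $t$ assigns a positive integer to each edge. Let $\xi_t$ be the contact structure on $N$ obtained by lengthening the tube of each edge $e$ to $D^2\times[-\pi t(e),\pi t(e)]$. An embedding $\phi\colon V^+\to S^3$ is \emph{$n$-admissible with weight $t$} if it is isotopic to $\iota_n$ and restricts to a contact embedding of $(N,\xi_t)$. A full twist along $c$ raises any framing of $K$ by $\omega^2$, so
\begin{equation}\label{eq:tb}
\tb(\phi(K))=\omega^2n-\sum_{e\subset K}t(e)+\mathrm{const}.
\end{equation}

\begin{lemma}\label{lem:minimal}
For each $n$ there is an $n$-admissible embedding $\phi$ such that $\sl(\phi(K))=\msl(K_n)$, and such that no bypass is attached to the outside of $\phi(N)$ along a vertical arc in a tube of weight at least two.
\end{lemma}

\begin{proof}
Isotope $\iota_n$ so that it carries $K$ to a Legendrian knot realizing $\msl(K_n)$. Without moving that knot, make the embedding contact near the vertices of the graph. Make the remaining edges Legendrian relative to their ends. Then stabilize every edge until it twists at least as negatively as it does in the model of weight one, using negative stabilizations on $K$. The Legendrian neighborhood theorem now gives an $n$-admissible embedding with $\sl(\phi(K))=\msl(K_n)$.

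Among all such embeddings, choose one that minimizes $\sum_e t(e)$. Suppose that a bypass is attached along a vertical arc in the tube of $e$. It extends radially to a bypass along the core of the tube. Hence $e$ destabilizes inside a ball missing the rest of the graph \cite[\S2]{eh}. If $t(e)\geq2$, a standard neighborhood of the new graph gives an $n$-admissible embedding in which $t(e)$ is smaller by one. Destabilization does not decrease $\sl$, so this contradicts our choice.
\end{proof}

For the rest of this section, fix $\phi$ as in Lemma~\ref{lem:minimal} and identify $V^+$ with its image. All implied constants are independent of $n$ and $\phi$. Using (C2), make the hexagons convex, and radial near their long sides. After rounding corners, the torus $T$ and the boundary of each cell $B$ are convex. By (C3), the dividing set of $\partial B$ is a single curve $\gamma$. The \emph{marked points} of a strip of $B$ are the points where $\gamma$ crosses its vertical midline. They are spaced $\pi$ apart.

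The next two lemmas are versions of the holonomy and normal form lemmas of \cite{cgh:coarse,cgh}. We give direct proofs in our setting.

\begin{lemma}\label{lem:spiral}
Let $p_1,\dots,p_m$ be the marked points of one strip, in order of height. They cut $\gamma$ into an arc from $p_1$ to $p_2$, an arc from $p_{m-1}$ to $p_m$, and an arc from $p_i$ to $p_{i+2}$ for each $i\leq m-2$.
\end{lemma}

\begin{proof}
This is clear if $m\leq3$, so assume that the tube has weight at least two. Since $\gamma$ is a circle in a sphere, each vertical arc $p_ip_{i+1}p_{i+2}$ is a hook. Its kind is given by the cyclic order of its three points on $\gamma$, when $\gamma$ is oriented as the boundary of the region containing $p_ip_{i+1}$. By Lemma~\ref{lem:minimal} and Theorem~\ref{thm:life}, all these hooks are of the same kind. The regions alternate with $i$. So, for a fixed orientation of $\gamma$, the cyclic order of $(p_i,p_{i+1},p_{i+2})$ also alternates. In other words, $p_{i+1}$ and $p_{i+2}$ separate $p_i$ from $p_{i+3}$ on $\gamma$.

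Let $J_i$ be the component of $\gamma\setminus\{p_i,p_{i+1}\}$ containing $p_{i+2}$. We have shown that $J_{i+1}$ is the part of $J_i$ between $p_{i+1}$ and $p_{i+2}$. These arcs are therefore nested, and the marked points occur around $\gamma$ in the order $p_1,p_3,p_5,\dots,p_6,p_4,p_2$.
\end{proof}

Suppose that a dividing arc of a hexagon has both ends on one long side. It is, or it encloses, an arc joining adjacent endpoints. Unless the latter lies within a fixed distance $R$ of an end of the side, it extends to an arc of $\gamma$ from $p_i$ to $p_{i+1}$ with $1<i<m-1$, contrary to Lemma~\ref{lem:spiral}. So the original arc has an endpoint within $R$ of an end of the side.

Take $R\geq2\pi$. Call a dividing arc of a hexagon \emph{exceptional} if it has an endpoint on a short side or within $R$ of an end of a long side, and call it \emph{normal} otherwise. There are $O(1)$ exceptional arcs. A normal arc joins two different long sides, so it has one of three \emph{types}, corresponding to the corners of the triangle. Every arc lying between two normal arcs of one type is again normal of that type. Hence the arcs of each type form a parallel family with consecutive endpoints.

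A \emph{loop} in $\partial B$ is an arc of $\gamma$ that starts at a marked point, follows the boundary of a normal triangle or quadrilateral once around using only normal arcs, and returns to the same strip $2\pi$ higher or lower. Its \emph{type} is the type of that triangle or quadrilateral.

\begin{lemma}\label{lem:loops}
All but $O(1)$ of the normal arcs in $\partial B$ can be partitioned into loops, among which at most one quadrilateral type occurs.
\end{lemma}

\begin{proof}
Call a marked point $p_i$ \emph{good} if $p_{i-2},\dots,p_{i+2}$ exist and, on each side of the strip, these five points lead to normal arcs of a single type. Only $O(1)$ marked points fail to be good. Thus the good points of the six strips form $O(1)$ runs of consecutive marked points along $\gamma$. Discard the runs with at most six points.

In any other run, choose two points on a common strip whose separation $d$ along the run is least. By Lemma~\ref{lem:spiral}, they are two places apart on the strip. Crossing directions alternate along a strip, so $\gamma$ crosses it in the same direction at both points. Because the points are good, their successors along $\gamma$ are again two places apart on a common strip and are crossed in the same direction. The same holds for their predecessors. By induction, any two points of the run at separation $d$ are related in this way.

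By the choice of $d$, any $d$ consecutive points of the run lie on distinct strips. So the run repeatedly follows a closed normal curve that crosses each edge of the tetrahedron at most once. Such a curve bounds a triangle or a quadrilateral. Cut the run into loops and discard the remainder.

Two distinct quadrilateral types cross a common edge $PQ$. In one face adjacent to this edge, the first type cuts off $P$ and the second cuts off $Q$. In the other face their roles are reversed. If both types occurred, a marked point of the first would lie both nearer to $P$ and nearer to $Q$ than a marked point of the second, which is impossible.
\end{proof}

We now keep track of heights. Let $\alpha$ be a normal arc in $\partial B$. Choosing a side of $\alpha$ in its hexagon as up determines the up direction on the two tubes that it joins. Measure heights from the middles of these tubes. Traverse $\alpha$ with $B$ on the left as seen from above, and define its \emph{drop} $\delta(B,\alpha)$ to be its initial height minus its final height.

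Reversing the choice of up changes the signs of the heights and also reverses the direction of travel, so the drop is well defined. It depends only on the type of $\alpha$, since parallel arcs have consecutive endpoints. If $B'$ is the cell on the other side of the hexagon, then
\begin{equation}\label{eq:cancel}
\delta(B',\alpha)=-\delta(B,\alpha).
\end{equation}

Suppose that a strip of $B$ subtends the angle $\theta$ at the core of its tube. As we pass across it from one hexagon to the next with $B$ on the left, the tangent angle $\psi$ changes by $\frac\pi2-\theta+\frac\pi2$. By \eqref{eq:divide}, the curve $\gamma$ descends by $\pi-\theta$. Therefore, if $\Delta$ is the type of a loop,
\begin{equation}\label{eq:holonomy}
\sum_{\text{corners of }\Delta}(\pi-\theta)+\sum_{\text{sides of }\Delta}\delta(B,\alpha)=2\pi\,\epsilon(\Delta),\qquad\epsilon(\Delta)=\pm1.
\end{equation}
Across a strip of $T$, the net change in $\psi$ is zero, so dividing curves pass from one hexagon to the next at the same height. For a normal multicurve $\kappa$ on $\partial V$ whose arc types all occur in the dividing set, let $\delta(\kappa)$ be the sum of the drops of its arcs, taken with respect to the adjacent cells.

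\begin{lemma}\label{lem:euler}
Let $F\subset V$ be a normal surface, each of whose triangles and quadrilaterals has the type of some loop. Then
$$\chi(F)=\frac{\delta(\partial F)}{2\pi}+\sum_{\Delta\subset F}\bigl(1-\epsilon(\Delta)\bigr)\ \geq\ \frac{\delta(\partial F)}{2\pi}.$$
\end{lemma}

\begin{proof}
Suppose that $F$ has $f_0$ interior vertices, $f_1$ interior edges, $f_2$ faces, and $g$ boundary edges. It then has $g$ boundary vertices and $2f_1+g$ corners. Sum \eqref{eq:holonomy} over the faces. The angles $\theta$ add up to $2\pi$ at each interior vertex and to $\pi$ at each boundary vertex. The drops along interior edges cancel by \eqref{eq:cancel}. Hence
$$\pi(2f_1+g)-2\pi f_0-\pi g+\delta(\partial F)=2\pi\sum_{\Delta\subset F}\epsilon(\Delta).$$
The lemma follows, since $\chi(F)=f_0-f_1+f_2$.
\end{proof}

\section{Twist families}\label{sec:twist}

We first compute the maximal self-linking numbers.

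\begin{proof}[Proof of Theorem~\ref{thm:sl}]
For the lower bounds, choose a front for $K$ in which the twisting takes place on $\eta$ horizontal strands. A right-handed full twist can be inserted without adding cusps, and it changes the writhe by $\omega^2-\eta$. A left-handed full twist can be inserted as $\eta$ vertical translates of a zigzag. This changes $\tb$ by $-\omega^2$ and, for one of the two zigzags, changes $\rot$ by $-\omega$. Both lower bounds follow.

The knot $K$ and a curve of type $\omega\lambda+\mu$ cobound a connected oriented surface in $V\times[0,1]$. Applying $\iota_n$ gives a cobordism of fixed genus from $K_n$ to $T_{\omega,\omega n+1}$; compare \cite{bm:genera}. Thus
\begin{equation}\label{eq:tau}
2\tau(K_n)=(\omega^2-\omega)\,n+O(1)\qquad\text{for all }n\in\zz,
\end{equation}
and Theorem~\ref{thm:tau} gives the upper bound for $\msl(K_{-n})$.

It remains to bound $\msl(K_n)-(\omega^2-\eta)n$ from above for $n\geq0$. It is enough to show that every sequence $n_j\to\infty$ has a subsequence along which this quantity is bounded above. Choose $\phi_j$ as in Lemma~\ref{lem:minimal} for $n=n_j$, and give the objects of Section~\ref{sec:normal} the subscript $j$. From now on, $O(1)$ means bounded independently of $j$.

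\medskip\noindent\emph{Step 1: normal surfaces.}
Let $x_j(\alpha)$ be the number of normal arcs of type $\alpha$, and let $y_j(\Delta)$ be the number of loops of type $\Delta$ in Lemma~\ref{lem:loops}. The dividing set of a hexagon is determined by the numbers $x_j(\alpha)$ and by its \emph{pattern}, the picture obtained by replacing each nonempty family of normal arcs with a single arc. There are finitely many patterns. Pass to a subsequence along which the following hold.
\begin{itemize}
\item Each $y_j(\Delta)$ is either constant, or positive and strictly increasing.
\item The patterns and the signs $\epsilon_j(\Delta)$ are constant.
\item For each cell $B$ and each arc type $\alpha$ in $\partial B$, the number of arcs of type $\alpha$ not assigned to a loop of $B$ is constant.
\item Each difference $x_j(\alpha)-x_j(\alpha')$ is constant or strictly monotone.
\end{itemize}
The nonnegative integers $y_j-y_1$ then satisfy the normal surface matching equations, since the two cells adjacent to a hexagon both produce $x_j(\alpha)-x_1(\alpha)$ arcs of type $\alpha$. They involve at most one quadrilateral type in each tetrahedron. So they are the coordinates of an embedded normal surface $F_j\subset V$. Counting endpoints on a long side shows that $F_j$ meets each edge $e$ in $2t_j(e)-2t_1(e)$ points. By \eqref{eq:tb},
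\begin{equation}\label{eq:tbF}
\tb(\phi_j(K))=\omega^2n_j-\tfrac12|F_j\cap K|+O(1).
\end{equation}

\medskip\noindent\emph{Step 2: the surfaces have a common boundary slope.}
This step is a form of the argument of Hatcher \cite{hatcher} and Jaco--Sedgwick \cite{js}. Label the arc types in each triangle of $\partial V$ by the edge that they miss. A normal multicurve on $\partial V$ has the same coordinates $k=(k^1,k^2,k^3)$ in both triangles. The vector $\one=(1,1,1)$ represents the link of the vertex, and a primitive vector with a zero entry represents an essential simple closed curve. Let $k_j$ be the coordinates of $\partial F_j$.

Take a boundary arc type $a$ that occurs in the dividing sets, with up pointing away from the corner it cuts off. Suppose that it runs from the edge $e$ to the edge $e'$. The first arc of this family ends at fixed distances from the bottoms of the two tubes, so its drop is $\pi t_j(e')-\pi t_j(e)$ plus a constant. For a suitable cyclic labeling, $F_j$ meets $e$ in $k_j^a+k_j^{a+1}$ points and $e'$ in $k_j^a+k_j^{a+2}$ points. The same labeling works in both triangles, because they are exchanged by the elliptic involution. Summing over the arcs of a multicurve $k$ gives
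\begin{equation}\label{eq:det}
\delta_j(k)-\delta_1(k)=\pi\sum_a k^a\,(k_j^{a+2}-k_j^{a+1})=\pm\pi\det(k,k_j,\one).
\end{equation}

By Lemma~\ref{lem:euler}, $\delta_j(\partial F_i)$ does not depend on $j$. Hence $\det(k_i,k_j,\one)=0$ for all $i$ and $j$. By the last condition in Step 1, a fixed coordinate is smallest in every $k_j$. It follows that
$$k_j=u_j\,\kappa+v_j\,\one$$
for one essential normal curve $\kappa$, where each of the sequences $u_j$ and $v_j$ is either zero or strictly increasing. If $u_j$ increases, put $h=\delta_j(\kappa)/\pi$. If $v_j$ increases, put $h'=\delta_j(\one)/\pi$. By \eqref{eq:det}, these numbers do not depend on $j$.

\medskip\noindent\emph{Step 3: the slope is meridional.}
Let $\Gamma_j$ be the dividing set of $T$, and let $s_j$ be its slope in the basis $\lambda,\mu$. Since $\phi_j$ is isotopic to $\iota_{n_j}$, fact (C4) gives
\begin{equation}\label{eq:slope}
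-\infty<s_j<-n_j.
\end{equation}

The normal arcs of $\Gamma_j$ and those of $\partial F_j$ join positions on the edges by the same rules, up to bounded shifts. Suppose that $u_j$ is large. The middle copies of $\kappa$ in $\partial F_j$ stay far from the ends of the parallel families. So a dividing curve starting near them follows $\kappa$, and it returns $h$ places lower after each circuit. If $h=0$, then $\Gamma_j$ is parallel to $\kappa$ for all large $j$, contradicting \eqref{eq:slope}. Otherwise there is an annulus about $\kappa$ that $\Gamma_j$ crosses in $|h|$ long spirals. A closed curve crosses the dividing set an even number of times, so $h$ is even. One more Dehn twist in the direction of these spirals adds $|h|\kappa$ to the numbers of normal arcs and leaves the patterns unchanged.

If $v_j$ is large, the same reasoning applies to the link of the vertex, with $h'\neq0$ by (C3). We claim that
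\begin{equation}\label{eq:link}
h'=\pm2.
\end{equation}
Otherwise the core of the corresponding annulus meets $\Gamma_j$ in at least four points. This core bounds a disk in $T$. Choose an outermost dividing arc in that disk, and let $q_1,q_2,q_3,q_4$ be consecutive intersection points on the core such that the arc joins $q_2$ to $q_3$. The subarcs $q_2q_3q_4$ and $q_3q_2q_1$ of the core can be slid along the spirals to vertical arcs in a strip, and they become hooks of opposite kinds. By Theorem~\ref{thm:life}, one of them carries a bypass outside $T$. This contradicts Lemma~\ref{lem:minimal} and proves \eqref{eq:link}.

Keeping the first term of our sequence, discard others so that the remaining indices are large, and so that $u_j$ is constant modulo $h$ and $v_j$ is constant modulo $2$ among them. Let $i<j$ be two of these indices. Dehn twists about the link of the vertex are isotopic to the identity. If $u_j$ were zero, then $\Gamma_j$ would be isotopic to $\Gamma_i$ for every $j$, contrary to \eqref{eq:slope}. So $u_j\to\infty$, and $\Gamma_j$ is obtained from $\Gamma_i$ by $(u_j-u_i)/|h|$ Dehn twists of one sign about $\kappa$. The slopes $s_j$ therefore converge in $\mathbb{RP}^1$ to the slope of $\kappa$. By \eqref{eq:slope}, $\kappa$ is the meridian $\mu$.

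If $h>0$, the spirals descend as they run counterclockwise around a meridian disk of $V$, so they are left-handed. If $h<0$, they are right-handed. In either case
$$s_j=s_i-\frac{u_j-u_i}{h}.$$
Comparing with \eqref{eq:slope}, we conclude that
\begin{equation}\label{eq:count}
h\geq2\qquad\text{and}\qquad u_j\geq2n_j-O(1).
\end{equation}

\medskip\noindent\emph{Step 4: meridian disks.}
Let $F$ be a component of $F_j$ whose boundary consists of $u\geq1$ meridians and $v$ copies of the link of the vertex. Cap off the latter with disks in the collar $V^+\setminus V$, and extend the meridians across the collar, to obtain a surface $\widehat F\subset V^+$. By Lemma~\ref{lem:euler}, \eqref{eq:link} and \eqref{eq:count},
$$\chi(\widehat F)=\chi(F)+v\ \geq\ \Bigl(\frac{uh}{2}-v\Bigr)+v\ \geq\ u.$$
A connected surface with nonempty boundary and positive Euler characteristic is a disk. So $u=1$ and $\widehat F$ is a meridian disk, which meets $K$ in at least $\eta$ points. The surface $F_j$ has $u_j$ such components, and \eqref{eq:tbF} gives
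\begin{equation}\label{eq:tbfinal}
\tb(\phi_j(K))\leq\omega^2n_j-\tfrac12\eta\,u_j+O(1).
\end{equation}

\medskip\noindent\emph{Step 5: the rotation number.}
Pull back a trivialization of $\xi$ by $\phi_j$, and homotope it to be independent of $j$ on the vertex balls. Let $r_j(e)$ be the number of turns that $\partial_z$ makes in this trivialization along the core of the tube of an oriented edge $e$. We regard $r_j$ as a $1$-cochain. If a Legendrian curve in $N$ is vertical in the tubes and independent of $j$ elsewhere, then its rotation number is the value of $r_j$ on the corresponding cycle, up to $O(1)$. This applies to $K$, to $\lambda_0$, and to the boundaries of the hexagons.

Parallel dividing arcs cut out regions of alternating signs. Hence $\chi(S_+)-\chi(S_-)=O(1)$ whenever $S$ is assembled from boundedly many disks along boundedly many arcs, and each disk carries boundedly many families of parallel dividing arcs. By (C2), $r_j$ is bounded on the boundary of every triangle. The cycle $K-\omega\lambda$ is a fixed integral combination of such boundaries, so
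$$\rot(\phi_j(K))=\omega\,\rot(\phi_j(\lambda_0))+O(1).$$

Now take the normal curve parallel to $\lambda$, which has one arc in each boundary triangle. Place it so that it misses the links of the vertex in $\partial F_j$ and crosses each of the $u_j$ meridians once. The corresponding curve $\lambda_j\subset T$ meets $\Gamma_j$ in $u_j+O(1)$ points. Make it Legendrian by (C1). It cobounds with $\lambda_0$ an annulus of the kind just described, so their rotation numbers differ by $O(1)$. In $S^3$, the curve $\lambda_j$ is an unknot on which $T$ induces the framing $n_j$. Its Thurston--Bennequin number is therefore $n_j-\frac12u_j+O(1)$. The inequality $\tb+|\rot|\leq-1$ now yields
\begin{equation}\label{eq:rot}
|\rot(\phi_j(K))|\leq\omega\bigl(\tfrac12u_j-n_j\bigr)+O(1).
\end{equation}

Adding \eqref{eq:tbfinal} and \eqref{eq:rot}, we obtain
$$\msl(K_{n_j})=\sl(\phi_j(K))\leq(\omega^2-\eta)\,n_j-(\eta-\omega)\bigl(\tfrac12u_j-n_j\bigr)+O(1).$$
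Since $\eta\geq\omega$, the required bound follows from \eqref{eq:count}.
\end{proof}

\begin{remark}
The direction of twisting enters Steps 1--5 through \eqref{eq:slope}. It forces the boundary spirals to be left-handed, so that Lemma~\ref{lem:euler} produces disks. Surfaces of higher genus could meet $K$ in fewer than $\eta$ points.
\end{remark}

The main theorem follows by combining the two mirror images.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The mirror of $K_n$ is the member $m(K)_{-n}$ of the mirrored twist family, which has the same $\eta$ and $\omega$. So we may assume that $n\geq0$. By \eqref{eq:jones} and Theorem~\ref{thm:sl},
\begin{align*}
2\,b(K_n)&=-\msl(K_n)-\msl(m(K)_{-n})\\
&=-(\omega^2-\eta)\,n+(\omega^2-\omega)\,n+O(1)\\
&=(\eta-\omega)\,n+O(1).\qedhere
\end{align*}
\end{proof}

\begin{remark}
Because it passes to subsequences, the proof gives no explicit bound on the error term. We do not know whether $b(K_n)-\frac12(\eta-\omega)n$ is constant for large $n$. Nor does our argument settle the Stable Crossing Number Conjecture for non-coherent families with $\eta\geq3$.
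\end{remark}

We close with the two corollaries.

\begin{proof}[Proof of Corollary~\ref{cor:crossing}]
Ohyama's inequality $\crs\geq2(b-1)$ \cite{ohyama} and Theorem~\ref{thm:main} give $\crs(K_n)\geq(\eta-\omega)|n|-O(1)$. The crossing number is also at least twice the genus, hence at least $2|\tau|$. So \eqref{eq:tau} gives $\crs(K_n)\geq\omega(\omega-1)|n|-O(1)$. If $\eta\geq2$, then either $\eta-\omega\geq2$ or $\omega=\eta\geq2$, so one of these two coefficients is at least two. When $\eta=2$, the evident diagram of $K_n$ has $2|n|+O(1)$ crossings.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:qp}]
If $K_n$ is quasipositive, then $\msl(K_n)=2\tau(K_n)-1$ by Theorem~\ref{thm:tau}. For $n>0$, Theorem~\ref{thm:sl} and \eqref{eq:tau} show that the two sides differ by $(\eta-\omega)n+O(1)$. They can agree for infinitely many $n>0$ only if $\eta=\omega$.
\end{proof}

\end{document}
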